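\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\newtheorem{propos}{Proposition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Twistless tori of a rigid body in a central Newtonian field: a sharp count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small We study the frequencies of a rigid body fixed at its mass center in a central Newtonian field, at zero area constant. On any energy level, a family of Liouville tori contains at most three tori on which the twist vanishes. The exact maximum is found for every family, both below and above the energy of the highest equilibrium.}

\vspace{3mm}

Let $I_1<I_2<I_3$ be the principal moments of inertia of a body turning about its mass center, and put $a_i=1/I_i$. Every material body satisfies
\begin{equation}\label{tri}
I_3\le I_1+I_2 .
\end{equation}
Denote by $\omega_i$ and $\alpha_i$ the components, in the principal axes, of the angular velocity and of the unit vector pointing to the attracting center. In the usual quadratic approximation of the field and in suitable units, the energy and the Clebsch integral are
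$$
2H=\sum I_i\omega_i^2+a_1a_2a_3\sum I_i\alpha_i^2=h,\qquad 2F=\sum I_i^2\omega_i^2-\sum a_i\alpha_i^2=f .
$$
We assume throughout that $\sum I_i\omega_i\alpha_i=0$. The problem then reduces to an integrable system on the Poisson sphere. The largest value of $h$ at an equilibrium is $h_*=a_1a_2$.

M.\,P.\,Kharlamov \cite{Kh} found the bifurcation diagram of this system, its integral manifolds and the types of motion on them. P.\,V.\,Morozov \cite{Mo} later computed the Fomenko--Zieschang invariants of the Clebsch case. These results describe the foliation into tori, but not how the winding of the trajectories changes from one torus to the next. That information is carried by the rotation function. Its extrema enter the orbital invariants of Bolsinov and Fomenko \cite{BF}. Its critical points are the \emph{twistless} tori, on which the isoenergetic condition of KAM theory fails.

Rotation functions have been analysed for the Euler top and the geodesics of an ellipsoid \cite{BF,Or}, and for the problem of two centers \cite{DM,Pi}. For the closely related Neumann system the actions were computed numerically from Picard--Fuchs equations \cite{DRVW}. We know of no earlier bound for the number of twistless tori in the present problem. Below we obtain the best possible one. We also decide an alternative concerning the critical motions that was left open in \cite{Kh}.

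\medskip
{\bf The rotation function.} We take the following facts from \cite{Kh}. In elliptic coordinates $a_3\le\mu\le a_2\le\lambda\le a_1$ and a new time $\tau$, both $z=\lambda$ and $z=\mu$ satisfy
\begin{equation}\label{sep}
z^2\Big(\frac{dz}{d\tau}\Big)^2=R(z)\prod_i(z-a_i),\qquad R(z)=z^2-(f+a_1+a_2+a_3)z+h .
\end{equation}
Write the roots of $R$ as $1/p$ and $1/q$, with $p<q$. The regular values of $(h,f)$ with non-empty preimage form four regions:
$$
\begin{array}{ll}
\text{I}:\ \ I_1<p<I_2<q<I_3,\qquad & \text{II}:\ \ 0<p<I_1,\ \ I_2<q<I_3,\\[1mm]
\text{III}:\ \ 0<p<I_1<q<I_2, & \text{IV}:\ \ I_1<p<q<I_2 .
\end{array}
$$
Over a point of these regions lie $2,2,2,4$ tori respectively. For fixed $h$, each of these tori moves in a one-parameter family as $f$ runs through the region. Put
$$
c=pq=1/h,\qquad s=p+q=(f+a_1+a_2+a_3)/h .
$$
Unless another variable is indicated, $\rho'$ below means the derivative in $s$ at fixed $c$.

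Let $B(x)=\prod(x-I_i)$ and $S(x)=x(x-p)(x-q)B(x)$. The polynomial $S$ is negative on three intervals $\Delta_0<\Delta_1<\Delta_2$. The substitution $x=1/z$ turns \eqref{sep} into $d\tau=\mathrm{const}\cdot dx/\sqrt{-S}$, with $1/\lambda$ oscillating in $\Delta_1$ and $1/\mu$ in $\Delta_2$. We define
$$
T_k=\int_{\Delta_k}\frac{dx}{\sqrt{-S(x)}},\qquad \rho=\frac{T_2}{T_1}.
$$
A Liouville torus is a finite covering of the product of the two ovals \eqref{sep}. Hence $\rho$ is the ratio of its frequencies, up to a linear-fractional substitution that is constant in each region. The torus is twistless exactly when $\rho'=0$.

Let $Y$ be the branch of $\sqrt{-S}$ in the upper half-plane that is positive on $\Delta_1$. It is negative on $\Delta_0$ and $\Delta_2$, and imaginary on the rest of the real axis. Cauchy's theorem for $dx/Y$ gives
\begin{equation}\label{sum}
T_1=T_0+T_2,\qquad 0<\rho<1 .
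\end{equation}

\begin{theorem}
Consider any triaxial body satisfying \eqref{tri}.
\begin{enumerate}
\item On any energy level, the number of twistless tori in one family, counted as zeros of $\rho'$ with multiplicity, is at most the number in the table. A dash means that the family does not exist.
$$
\begin{array}{c|cccc}
 & \ \mathrm{I}\ & \ \mathrm{II}\ & \ \mathrm{III}\ & \ \mathrm{IV}\ \\ \hline
h<h_* & 0&3&-&2\\
h\ge h_* & -&2&0&1
\end{array}
$$
\item Each entry is attained on an open set of bodies and energies.
\item For every body, both Regions II and IV contain twistless tori with $h$ arbitrarily close to $h_*$. There are no twistless tori with $h\ge\frac43a_1^2$.
\item The Kolmogorov condition holds on every twistless torus.
\end{enumerate}
For arbitrary $0<I_1<I_2<I_3$, statements 3 and 4 remain true, and so does statement 1 with the entry $1$ replaced by $3$.
\end{theorem}

The theorem is the union of Propositions \ref{p2}, \ref{p4}, \ref{p5} and \ref{p7}. The idea is to write $T_1$ and $T_2$ as Stieltjes transforms in $s$ and to count the extrema of the ratio of their densities.

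\medskip
{\bf Motions through the umbilical points.} We first complete the description of the critical motions. Let $h=a_2f_2$, where $f_2=f+a_1+a_3>a_2$ and $f_2\ne a_1$. In \cite{Kh} a number $\theta$ is attached to such a level, and three pictures are described, for $\theta=1$, $\theta>1$ and $\theta<1$. In the first all trajectories are closed. In the other two they are asymptotic to the periodic motions in the plane $\alpha_2=0$.

\begin{propos}
For every body and every such level, $\theta>1$.
\end{propos}

\begin{proof}
Put $z_1=\min(f_2,a_1)$, $z_2=\max(f_2,a_1)$ and $k(z)=z/\sqrt{z_2-z}$. By formulas (52), (53) of \cite{Kh} and their analogue for $f_2>a_1$, the number $\ln\theta$ is a positive multiple of
$$
\mathrm{p.v.}\int_{a_3}^{z_1}\frac{k(z)\,dz}{(z-a_2)\sqrt{(z_1-z)(z-a_3)}} .
$$
This principal value vanishes when $k$ is a constant, so $k(z)$ may be replaced by $k(z)-k(a_2)$. Since $k$ increases, the new integrand is positive.
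\end{proof}

\medskip
{\bf Regions I and III.} From now on we deal with regular tori. Differentiating $p+q=s$ and $pq=c$ gives
\begin{equation}\label{der}
\rho'=\frac{q\rho_q-p\rho_p}{q-p}.
\end{equation}

\begin{propos}\label{p2}
We have $\rho'<0$ in Region I and $\rho'>0$ in Region III. In all regions, the Hessian of $H$ with respect to the actions is non-degenerate wherever $\rho'=0$.
\end{propos}

\begin{proof}
Let $e$ be $p$ or $q$, and let $\Delta_j,\Delta_k$ be the two intervals that do not end at $e$. Then
$$
\frac{\partial}{\partial e}\ln\frac{T_j}{T_k}=\frac12\Big\langle\frac1{x-e}\Big\rangle_j-\frac12\Big\langle\frac1{x-e}\Big\rangle_k ,
$$
where the brackets are means over the intervals with weight $1/\sqrt{-S}$. The function $1/(x-e)$ has disjoint ranges on $\Delta_j$ and $\Delta_k$. By \eqref{sum}, $\rho$ increases with $T_2/T_0$ and decreases with $T_0/T_1$. It follows that $\rho_e>0$ if $e$ is an end of $\Delta_1$, and $\rho_e<0$ otherwise. Thus $\rho_p>0>\rho_q$ in Region I and $\rho_p<0<\rho_q$ in Region III, and \eqref{der} gives the first statement.

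We have also shown that $d\rho\neq0$ everywhere. In the plane of the actions, let $\mathbf v$ be tangent and $\mathbf n$ transversal to the curve $H=\mathrm{const}$. For any vector $\mathbf u$, the value $d^2H(\mathbf u,\mathbf v)$ vanishes exactly when the direction of $\nabla H$ is stationary along $\mathbf u$, that is, when $d\rho(\mathbf u)=0$. On a twistless torus we therefore have $d^2H(\mathbf v,\mathbf v)=0$ and $d^2H(\mathbf n,\mathbf v)\ne0$. So the determinant is negative.
\end{proof}

In Regions II and IV the derivatives $\rho_p$ and $\rho_q$ have the same sign, and the two terms in \eqref{der} compete.

\medskip
{\bf Ratios of Stieltjes transforms.} The next statement belongs to the theory of total positivity \cite{Ka}. For related results on ratios of transforms and series see \cite{KVZ,De}. We include a proof because we need multiplicities.

\begin{propos}\label{p3}
Let $M>0$ and $g$ be continuous on $(0,\infty)$, with $M(\xi)(1+\xi)^{-3/2}$ integrable and $g$ bounded and non-constant. Suppose that $(0,\infty)$ splits into $N+1$ intervals on each of which $g$ is monotone. Then the derivative of
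$$
\int_0^\infty\frac{gM\,d\xi}{(t+\xi)^{3/2}}\Big/\int_0^\infty\frac{M\,d\xi}{(t+\xi)^{3/2}}
$$
has at most $N$ zeros on $t>0$, counted with multiplicity.
\end{propos}

\begin{proof}
First, if $u\not\equiv0$ changes sign $k$ times and $\chi>0$, then $U(t)=\int u(\xi)(t+\xi)^{-\chi}d\xi$ has at most $k$ zeros with multiplicity. This is clear for $k=0$. If $\xi_0$ is a point of sign change, then
$$
\frac d{dt}\big[(t+\xi_0)^\chi U\big]=\chi(t+\xi_0)^{\chi-1}\int_0^\infty\frac{(\xi-\xi_0)u(\xi)}{(t+\xi)^{\chi+1}}\,d\xi .
$$
The new density has $k-1$ sign changes, and the claim follows by Rolle's theorem and induction.

Now write $g=g(+0)+g_1+\dots+g_n$, with $n\le N+1$. Here $g_j$ is the increment of $g$ accumulated on the $j$-th of those intervals on which $g$ is not constant. It is zero to the left of that interval and constant to the right. Let $U_0,U_1,\dots,U_n$ be the transforms of $M,g_1M,\dots,g_nM$ with $\chi=3/2$, and let $y_j=dU_j/dt\cdot U_0^{-1}-U_jU_0^{-2}\,dU_0/dt$ be the derivative of $U_j/U_0$.

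A non-trivial combination of $1,g_1,\dots,g_k$ is non-zero and has at most $k$ monotone pieces, hence at most $k$ sign changes. So a non-trivial combination of $U_0,\dots,U_k$ has no zero of order $k+1$. This means that the Wronskian
$$
W(U_0,\dots,U_k)=U_0^{k+1}\,W(y_1,\dots,y_k)
$$
vanishes nowhere, for each $k\le n$. By the classical Wronskian criterion \cite[Ch.~XI]{KS}, a non-trivial combination of $y_1,\dots,y_n$ then has at most $n-1$ zeros with multiplicity. The derivative in question is $y_1+\dots+y_n$.
\end{proof}

To apply this, fix $c$ and put $\sigma=x+c/x$. Then $S=x^2B(x)(\sigma-s)$, so that
$$
T_k=\int_{\Delta_k}\frac{dm}{\sqrt{|s-\sigma|}},\qquad dm=\frac{dx}{x\sqrt{|B(x)|}} .
$$
For $\sigma\ge2\sqrt c$ let $x_-\le x_+$ be the solutions of $x+c/x=\sigma$. Put
$$
\sigma_i=I_i+c/I_i,\qquad \delta=\ln(I_1I_2/c).
$$
The number $\delta$ has the sign of $h-h_*$, which is also the sign of $\sigma_2-\sigma_1$.

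In each of Regions II and IV we shall find an end point $s_*$ of the range of $s$ and functions $M_\pm(\sigma)$ such that
\begin{equation}\label{rep}
T_2=\frac12\int\frac{M_+\,d\sigma}{|s-\sigma|^{3/2}},\qquad T_1=\frac12\int\frac{(M_++M_-)\,d\sigma}{|s-\sigma|^{3/2}} .
\end{equation}
The integrals are taken over the half-line that starts at $s_*$ and does not contain $s$. Proposition~\ref{p3} then applies with $t=|s-s_*|$, $\xi=|\sigma-s_*|$ and $g=M_+/(M_++M_-)$.

We record the behaviour of $g$, as $\sigma$ moves away from $s_*$, by a word called its \emph{course}. The letter $+$ stands for a non-decreasing stretch and $-$ for a non-increasing one. Any stretch may be empty. A course of $N+1$ letters gives at most $N$ zeros of $\rho'$.

On the intervals of $\sigma>2\sqrt c$ where both $M_\pm$ vary, we shall have $dM_+=\gamma\,dM_-$ with $\gamma=|B(x_-)/B(x_+)|^{1/2}$. There the direction of $g$ is the sign of
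\begin{equation}\label{E}
E=\gamma M_--M_+,\qquad\text{and}\qquad dE=M_-\,d\gamma .
\end{equation}
So if $\gamma$ increases on such an interval, the course is $(-+)$. If $\gamma$ decreases and then increases, the course is $(+-+)$.

The derivative of $\gamma$ is explicit. We have
$$
\frac{x_+}{x_+-I_i}+\frac{x_-}{x_--I_i}=1+\frac{c/I_i-I_i}{\sigma_i-\sigma}.
$$
Hence, for $I_1<\sqrt c<I_2$,
\begin{equation}\label{V}
\frac{d\ln\gamma}{d\ln x_+}=-\frac V2,\qquad V=3+Q_1-Q_2-Q_3,\qquad Q_i=\frac{\sqrt{\sigma_i^2-4c}}{\sigma_i-\sigma}.
\end{equation}
We shall also use the function
\begin{equation}\label{V0}
V_0=3-Q_3=2-\frac{x_+}{I_3-x_+}-\frac{x_-}{I_3-x_-}.
\end{equation}
It decreases for $\sigma<\sigma_3$ and equals $V$ when $\delta=0$.

\medskip
{\bf Region IV.} Here $I_1<\sqrt c<I_2$, $\Delta_0=(0,I_1)$, $\Delta_2=(I_2,I_3)$, and $2\sqrt c<s<s_*=\min(\sigma_1,\sigma_2)$.

\begin{propos}\label{p4}
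In Region IV, $\rho'$ has at most two zeros if $\delta<0$ and at most three if $\delta\ge0$. If $\delta\ge0$ and \eqref{tri} holds, it has at most one.
\end{propos}

\begin{proof}
Let $M_+(\sigma)$ and $M_-(\sigma)$ be the $m$-measures of the parts of $\Delta_2$ and $\Delta_0$ on which $x+c/x\le\sigma$. They are $O(\ln\sigma)$ at infinity, and integration by parts together with \eqref{sum} gives \eqref{rep}.

Put $x_+=I_2e^y$, so that $x_-=I_1e^{-y-\delta}$, and let $y_3=\ln(I_3/I_2)$. Define
$$
\psi_+(y)=|B(I_2e^y)|^{-1/2},\qquad \psi_-(y)=|B(I_1e^{-y})|^{-1/2},\qquad \Psi_\pm(y)=\int_0^y\psi_\pm ,
$$
with $\Psi_\pm=0$ for $y\le0$. These functions do not depend on $c$, and
$$
M_+=\Psi_+(\min(y,y_3)),\qquad M_-=\Psi_-(y+\delta).
$$
The function $g$ is constant for $y\le\max(0,-\delta)$ and non-increasing for $y\ge y_3$. Between these values,
\begin{equation}\label{fac}
\frac{M_+}{M_-}=\frac{\Psi_+(y)}{\Psi_-(y)}\cdot\frac{\Psi_-(y)}{\Psi_-(y+\delta)},\qquad
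\gamma=\gamma_0(y)\,\frac{\psi_-(y)}{\psi_-(y+\delta)},\qquad \gamma_0=\frac{\psi_+}{\psi_-}.
\end{equation}

Each factor $I_i-I_1e^{-y}$ is increasing and logarithmically concave. Therefore $\ln\psi_-$ is decreasing and convex, and $\ln\Psi_-$ is concave.

By \eqref{V} and \eqref{V0} with $\delta=0$, there is $y_0\ge0$ such that $\gamma_0$ decreases on $(0,y_0)$ and increases on $(y_0,y_3)$. Under \eqref{tri} we have $y_0=0$. Indeed, for $\delta=0$ and $y\ge0$ we then have $I_3\le I_1+I_2\le x_++x_-$, whence
\begin{equation}\label{neg}
-V_0\ge\frac{x_+}{x_-}+\frac{x_-}{x_+}-2>0 .
\end{equation}
Note that as long as $\gamma_0$ is monotone on $(0,y)$, the ratio $\Psi_+/\Psi_-$ is monotone there in the same sense.

Let $\delta<0$. For $y<y_0$ both factors of $M_+/M_-$ in \eqref{fac} decrease. For $y>y_0$ both factors of $\gamma$ increase. By \eqref{E} the whole course is $(-+-)$.

Let $\delta\ge0$ and assume \eqref{tri}. Both factors of $M_+/M_-$ are non-decreasing on $(0,y_3)$, and the course is $(+-)$.

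Finally, let $\delta\ge0$ without \eqref{tri}. For $\sigma_1\le\sigma_2<\sigma<\sigma_3$ the derivatives $dQ_i/d\sigma=\sqrt{\sigma_i^2-4c}\,(\sigma_i-\sigma)^{-2}$ are positive, and the one with $i=1$ does not exceed the one with $i=2$. So $V$ decreases. Hence $\gamma$ decreases and then increases, and the course is $(+-+-)$.
\end{proof}

\medskip
{\bf Region II.} Here $\Delta_1=(I_1,I_2)$, $c<I_1I_3$, and $s_*=\max(\sigma_1,\sigma_2)<s<\sigma_3$. The interval $\Delta_2=(q,I_3)$ has a moving end, so we first replace it by a fixed path.

In the upper half-plane put
$$
\beta=\arg(x-I_1)+\arg(I_2-x)+\arg(I_3-x)\in(-2\pi,\pi).
$$
On the semicircle $x=\sqrt c\,e^{i\vartheta}$ the value $\sigma=2\sqrt c\cos\vartheta$ is real, and $Y=x|B|^{1/2}e^{i\beta/2}\sqrt{s-\sigma}$. Integrate $dx/Y$ around the domain $\{\mathrm{Im}\,x>0,\ |x|>\sqrt c\}$ and take the real part. This gives
\begin{equation}\label{circ}
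T_2=\int_{\Delta_1\cap(\sqrt c,\infty)}\frac{dm}{\sqrt{s-\sigma}}-\int_0^\pi\frac{\sin(\beta/2)\,d\vartheta}{\sqrt{|B|}\,\sqrt{s-\sigma}} .
\end{equation}
Accordingly we define
$$
\begin{array}{ll}
M_+=m\big(\Delta_1\cap(x_+,\infty)\big),\quad M_-=m\big(\Delta_1\cap(0,x_-)\big) & \text{for }\ 2\sqrt c\le\sigma\le s_*,\\[2mm]
M_\pm=M_\pm(2\sqrt c)\mp\displaystyle\int_0^\vartheta|B|^{-1/2}\sin(\beta/2)\,d\vartheta & \text{for }\ \sigma=2\sqrt c\cos\vartheta,
\end{array}
$$
and continue $M_\pm$ by constants for $\sigma<-2\sqrt c$. Integration by parts gives \eqref{rep}.

We call $2\sqrt c<\sigma<s_*$ the \emph{real part} of the half-line and $|\sigma|<2\sqrt c$ the \emph{circular part}. On the circular part $M_++M_-$ is a positive constant, and the direction of $g$ is the sign of $-\beta$. In particular $g$ is not constant. A zero of $\beta$ makes $B$ real, so it is a root of
$$
b(\sigma)=\frac{B(x)-B(c/x)}{x-c/x},
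$$
which is a monic quadratic polynomial in $\sigma$. Also $\beta\to\pi$ as $\vartheta\to\pi$. The course on the circular part is therefore $(-+-)$.

\begin{propos}\label{p5}
In Region II, $\rho'$ has at most three zeros if $\delta<0$ and at most two if $\delta\ge0$. For $h\ge\frac43a_1^2$ there are no twistless tori in any region.
\end{propos}

\begin{proof}
\emph{Case 1: $\sqrt c\notin(I_1,I_2)$.} One of $M_\pm$ vanishes on the real part, so $g$ is constant there. The course is $(-+-)$.

If $h\ge\frac43a_1^2$, then $\sqrt c\le\frac{\sqrt3}2I_1$, and $|\arg(I_i-x)|\le\pi/3$ on the semicircle. Then $\beta=\pi+\sum\arg(I_i-x)\ge0$, so $g$ is monotone and $\rho'\ne0$. Region IV is absent at these energies, and Proposition~\ref{p2} covers the other two.

In the remaining cases $I_1<\sqrt c<I_2$. We use the following fact, which is checked by taking the logarithmic derivative:
\begin{equation}\label{dec}
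\xi\mapsto\frac{\sqrt{\xi^2-4c}}{\xi-\sigma}\quad\text{decreases for }\ \xi>\sigma\ge2\sqrt c .
\end{equation}

\emph{Case 2: $\delta<0$.} For $\sigma_2\le\sigma<\sigma_1$ we have $g=0$. For $\sigma<\sigma_2$, \eqref{dec} gives $0<Q_1<Q_2$, and hence $dQ_1/d\sigma<dQ_2/d\sigma$. So $V$ grows as $\sigma$ moves away from $s_*$, while $x_+$ decreases. By \eqref{V}, $\gamma$ decreases and then increases. The course on the real part is $(+-+)$.

At $\sigma=\sigma_2$ we have $B(x_+)=0$ and $B(x_-)>0$, so $b(\sigma_2)<0$. Thus $b$ has only one root below $\sigma_2$, and the course on the circular part is $(+-)$. The whole course is $(+-+-)$.

\emph{Case 3: $\delta\ge0$.} For $\sigma_1\le\sigma<\sigma_2$ we have $g=1$. We claim that for $2\sqrt c<\sigma<\sigma_1$,
\begin{equation}\label{claim}
V_0(\sigma)\le0\quad\text{implies}\quad E(\sigma)\le0 .
\end{equation}
To see this, put $\ell=\ln(I_2/I_1)$ and
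$$
w(x)=\big(x(I_3-x)\big)^{-1/2},\qquad u(t)=(I_1+I_2-I_1e^t-I_2e^{-t})^{-1/2}.
$$
Then $B(x)^{-1/2}=u(t)w(x)$ both for $x=I_1e^t$ and for $x=I_2e^{-t}$. The function $u$ is symmetric about $\ell/2$ and decreases on $(0,\ell/2)$. The numbers $d_-=\ln(x_-/I_1)$ and $d_+=\ln(I_2/x_+)=d_-+\delta$ satisfy $d_-\le d_+\le\ell-d_-$. Hence $u(d_+)\le u(d_-)$. Further,
\begin{equation}\label{A}
M_\pm\sqrt{B(x_\pm)}=\int_0^{d_\pm}\frac{u(t)}{u(d_\pm)}\,W_\pm(d_\pm-t)\,dt,\qquad W_\pm(t)=\frac{w(x_\pm e^{\pm t})}{w(x_\pm)} .
\end{equation}

The function $k(x)=d\ln w/d\ln x=\frac12\big(x/(I_3-x)-1\big)$ increases, and $k(x_+)+k(x_-)=-V_0/2$ by \eqref{V0}. Suppose $V_0(\sigma)\le0$. Since $V_0$ decreases, $k(x_+e^t)+k(x_-e^{-t})\ge0$ for $0\le t\le d_-$. So $W_+\ge W_-$ on $[0,d_-]$. Also $k(x_+)\ge0$, so $W_+$ is non-decreasing. Consequently the integral \eqref{A} with the upper sign is at least
$$
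\int_0^{d_-}\frac{u(t)}{u(d_-)}\,W_+(d_--t)\,dt,
$$
which is at least the integral with the lower sign. This proves \eqref{claim}.

Where $V_0>0$, we have $V\ge V_0>0$ by \eqref{dec}, so $\gamma$ increases as $\sigma$ moves away from $s_*$. Together with \eqref{claim}, this gives the course $(-+)$ on the real part.

Suppose $I_3\le2\sqrt c$. Then $V_0(2\sqrt c)\le0$, so the real part contributes only the letter $-$. The whole course is $(-+-)$.

Suppose $I_3>2\sqrt c$. Write $B$ as the product of $I_1+I_2-x-I_1I_2/x$ and $x(I_3-x)$. Both factors are positive at $\vartheta=0$ and do not vanish on the semicircle. Their imaginary parts there are
$$
\big(I_1I_2/\sqrt c-\sqrt c\big)\sin\vartheta\ge0,\qquad \sqrt c\,\big(I_3-2\sqrt c\cos\vartheta\big)\sin\vartheta>0 .
$$
Hence $\beta>0$, and the circular part contributes only the letter $-$. The whole course is again $(-+-)$.
\end{proof}

\medskip
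{\bf Energies near the highest equilibrium.} It remains to show that the bounds are attained. Let $\delta\neq0$ be small and let $s\to s_*$ in Region II or IV. Exactly one of $T_0,T_2$ diverges, and we obtain the following limits of $\rho$:
$$
\begin{array}{l|cc}
 & \delta<0 & \delta>0\\ \hline
\text{Region II},\ s\searrow s_* & 0\ \ (p\to I_1) & 1\ \ (q\to I_2)\\
\text{Region IV},\ s\nearrow s_* & 1\ \ (q\to I_2) & 0\ \ (p\to I_1)
\end{array}
$$
Since $0<\rho<1$, in both regions
\begin{equation}\label{end}
\rho'\ \text{ has the sign of }\ -\delta\ \text{ at points arbitrarily close to }s_* .
\end{equation}

For $\delta=0$ we have $s_*=I_1+I_2$ in both regions. The line passes from Region IV to Region II as $\varepsilon=s-s_*$ changes from negative to positive. Put
$$
\varkappa^2=\frac{I_2(I_3-I_2)}{I_1(I_3-I_1)},\qquad r^2=\frac{I_2(I_3-I_1)}{I_1(I_3-I_2)},\qquad
D=\ln\frac{I_3-I_2}{I_3-I_1}+\Big(\frac1\varkappa-\varkappa\Big)\ln\frac{r+1}{r-1},
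$$
with $\varkappa,r>0$.

\begin{propos}\label{p6}
Assume \eqref{tri}, and let $\delta=0$ and $\varepsilon\ne0$ be small. If $D\ne0$, then $\rho'$ has the sign of $D\varepsilon$. If $D=0$, then $\rho'>0$.
\end{propos}

\begin{proof}
With $w$ as above, put $n_0=w(x_-)/\sqrt{\sigma^2-4c}$ and $n_2=w(x_+)/\sqrt{\sigma^2-4c}$, where $n_2=0$ for $\sigma>\sigma_3$. For either sign of $\varepsilon$,
$$
T_k=\int_{\max(s,s_*)}^\infty\frac{n_k(\sigma)\,d\sigma}{\sqrt{(\sigma-s)(\sigma-s_*)}},\qquad k=0,2 .
$$
The functions $n_k$ are analytic near $s_*$. Put $K_k=n_k(s_*)$, so that $K_0/K_2=\varkappa$.

The substitution $\sigma=s_*+\varepsilon/2+\xi+\varepsilon^2/(16\xi)$, $\xi\ge|\varepsilon|/4$, turns the integrand into $n_k\,d\xi/\xi$. Near the lower limit, expand $n_k$ in a Laurent series in $\xi$. The series is symmetric under $\xi\mapsto\varepsilon^2/(16\xi)$, so its non-constant terms contribute nothing at that limit. Therefore
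$$
T_k=A_k(\varepsilon)\Lambda+C_k(\varepsilon),\qquad \Lambda=\ln\frac1{|\varepsilon|},\qquad A_k=K_k+\frac\varepsilon2\frac{dn_k}{d\sigma}(s_*)+O(\varepsilon^2),
$$
with $A_k,C_k$ analytic at $0$.

To find $C_k(0)$, split the integral at $\sigma=s_*+\eta$. As $\varepsilon\to0$, the inner piece is $K_k\ln(4\eta/|\varepsilon|)+O(\eta)+o(1)$. In the outer piece we may put $\varepsilon=0$. Let $\nu=\sqrt{I_3/x-1}$ and $\nu_i=\nu(I_i)$, so that $\nu_1/\nu_2=r$. Up to sign, the integrand is then
$$
d\Big[K_2\ln\Big|\frac{\nu_2+\nu}{\nu_2-\nu}\Big|-K_0\ln\Big|\frac{\nu_1+\nu}{\nu_1-\nu}\Big|\Big].
$$
Near $x=I_i$ we have $\sigma-s_*\sim2(I_2-I_1)I_i\nu_i|\nu-\nu_i|/I_3$. Letting $\eta\to0$, we obtain
$$
\frac{C_2(0)}{K_2}=\ln\frac{16(I_2-I_1)(I_3-I_2)}{I_3}-\varkappa\ln\frac{r+1}{r-1},\qquad
\frac{C_0(0)}{K_0}=\ln\frac{16(I_2-I_1)(I_3-I_1)}{I_3}-\frac1\varkappa\ln\frac{r+1}{r-1}.
$$
Consequently
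$$
Z=\frac{T_2}{K_2}-\frac{T_0}{K_0}=D+A\varepsilon\Lambda+O(\varepsilon),\qquad A=\frac12\frac{d\ln(n_2/n_0)}{d\sigma}(s_*).
$$
Since $n_2/n_0=\gamma_0$, we have $A>0$ by \eqref{neg}. By \eqref{sum}, $\rho'$ has the sign of
$$
\frac1{K_0}\Big(T_0\frac{dZ}{d\varepsilon}-Z\frac{dT_0}{d\varepsilon}\Big)=\frac D\varepsilon+A\Lambda^2+O(\Lambda).\qedhere
$$
\end{proof}

\begin{propos}\label{p7}
For every body, Regions II and IV contain twistless tori with $h$ arbitrarily close to $h_*$. Each entry of the table is attained on an open set of energies and of bodies satisfying \eqref{tri}.
\end{propos}

\begin{proof}
In either region, $\rho'$ has finitely many zeros on the line $\delta=0$. Choose a point of this line where $\rho'\ne0$, and give $\delta$ a small value of the same sign as $\rho'$. By \eqref{end}, $\rho'$ changes sign on the new line. This proves the first statement.

Next we choose a special body close to $(I_1,I_2,I_3)=(1,1,2)$. In Region II, $T_1/\pi$ and $T_2/\pi$ are the means, for the arcsine distributions on $\Delta_1$ and $\Delta_2$, of
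$$
\big(x(x-p)(q-x)(I_3-x)\big)^{-1/2}\qquad\text{and}\qquad\big(x(x-p)(x-I_1)(x-I_2)\big)^{-1/2}
$$
respectively. So $\rho$ extends analytically to the point $I_1=I_2=1$, $q=I_3=2$, $p=1/2$. There
$$
\frac{\rho_p}\rho=\frac13-1,\qquad \frac{\rho_q}\rho=-\frac{19}{24}+\frac12,\qquad q\rho_q-p\rho_p=-\frac\rho4<0 .
$$
By \eqref{der}, for all bodies near $(1,1,2)$ we have $\rho'<0$ near the end $s=\sigma_3$ of the line $\delta=0$.

Take $I_1=1$, $I_2=1+\eta$, and a fixed $J<2$ close to $2$. For $I_3=J$ and $\eta\to+0$,
$$
D=\frac{2-J}{J-1}\,\eta\ln\frac1\eta+O(\eta)>0 .
$$
For $I_3=I_1+I_2$ we have $\varkappa=1$ and $D=\ln(I_1/I_2)<0$. Fix a small $\eta$. Since $D$ is analytic in $I_3$, it has a zero with a change of sign at some $I_3\in(J,I_1+I_2)$.

For this body Proposition~\ref{p6} gives points $s_1<s_*<s_2<s_3$ of the line $\delta=0$ with
$$
\rho'(s_1)>0,\qquad \rho'(s_2)>0,\qquad \rho'(s_3)<0 .
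$$
Here $s_1$ lies in Region IV, and $s_2,s_3$ lie in Region II. These signs survive small changes of the body and of $\delta$. In the three constructions below, signs are listed in the order of increasing $s$.

(a) Keep the body and take a small $\delta>0$. By \eqref{end}, $\rho'$ takes the signs $+,-$ in Region IV and $-,+,-$ in Region II. This gives one and two zeros respectively.

(b) Change $I_3$ slightly so that $D<0$. By Proposition~\ref{p6}, $\rho'<0$ at some point of $(s_*,s_2)$. Now take a small $\delta<0$. By \eqref{end}, the signs in Region II are $+,-,+,-$. This gives three zeros.

(c) Change $I_3$ slightly so that $D>0$. Then $\rho'<0$ at some point of $(s_1,s_*)$. For a small $\delta<0$ the signs in Region IV are $+,-,+$. This gives two zeros.

All these conditions are open.
\end{proof}

\medskip
{\bf Concluding remarks.} By Rolle's theorem, a given frequency ratio occurs at most four times in one family. For $h\ge\frac43a_1^2$ all rotation functions are strictly monotone, as they are for the free body.

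The table also applies to the Neumann system, whose Hamiltonian is $F$. Add the same number $a$ to all $a_i$ and to both roots of $R$, and let $a\to\infty$. Then \eqref{tri} holds for large $a$, and the lines $h=\mathrm{const}$ tend to the lines $f=\mathrm{const}$. The function $\rho$ converges locally uniformly to the ratio of the integrals of $dz/|R(z)\prod(z-a_i)|^{1/2}$, which is the rotation function of the Neumann system. Strict extrema persist under small perturbations. Hence the table, with the two rows read as $f<-a_3$ and $f\ge-a_3$, bounds their number in each family of Neumann tori.

We do not know whether the bound $3$ in Region IV is attained for moments violating \eqref{tri}. The case of a non-zero area constant, where \eqref{sep} is not available, remains open.

\end{document}
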